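\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\col}{col}
\def\gl{\mathop{\rm gl.dim}\nolimits}
\def\Z{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Ques}[Thm]{Question}

\title{Higher hereditary algebras without exceptional objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $d$-hereditary algebra whose derived category has no exceptional object exists if and only if $d\geq3$. Such an algebra is not derived equivalent to any acyclic algebra, nor to any quasi-hereditary algebra. Thus the acyclicity asked for by Herschend--Iyama--Oppermann, which was disproved by Tomonaga, cannot be restored by passing to a derived equivalent algebra.

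More precisely, over any field and for all $d\geq3$ and $m\geq2$, we construct a $d$-representation infinite algebra with $2(d+1)$ simple modules such that $m$ divides $\chi(X,X)$ for every perfect complex $X$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The $d$-hereditary algebras of Herschend--Iyama--Oppermann \cite{HIO} take the place of path algebras in higher Auslander--Reiten theory. A ring-indecomposable one is either $d$-representation finite or $d$-representation infinite. Those of the second kind are also the noncommutative analogues of Fano varieties studied by Minamoto--Mori \cite{MM}.

A finite dimensional path algebra has no oriented cycles, and much of its representation theory depends on this. It has a simple projective module at which one can reflect, and its derived category is generated by an exceptional collection. It was asked in \cite[5.9]{HIO} whether the quivers of higher hereditary algebras are acyclic as well. Tomonaga \cite{Tom} recently gave a negative answer. He used silting mutation to create cycles in a $2$-representation infinite algebra and in a $2$-representation finite algebra.

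Mutation does not change the derived category, and the derived categories in \cite{Tom} have full exceptional collections. So these examples leave open the possibility that cycles come only from a bad choice of tilting object. Since higher hereditary algebras are studied through their derived categories, one would like to know the following.

\begin{Ques}\label{mainques}
Is every $d$-hereditary algebra derived equivalent to an algebra with acyclic quiver? Does its derived category at least have a full exceptional collection, or a single exceptional object?
\end{Ques}

We show that even the weakest of these statements fails, and we determine exactly for which $d$ it does. Write $\chi$ for the Euler form.

\begin{Thm}[Proposition \ref{low} and Theorem \ref{main}]\label{introA}
Let $k$ be any field.
\begin{enumerate}
\item If $d\leq2$, then $\per A$ has a full exceptional collection for every $d$-hereditary algebra $A$.
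\item If $d\geq3$ and $m\geq2$, then there is a ring-indecomposable $d$-representation infinite algebra $A$ with $2(d+1)$ simple modules such that
\[\chi(X,X)\in m\Z\quad\text{for all }X\in\per A.\]
The category $\per A$ has no exceptional object.
\end{enumerate}
\end{Thm}

Part (1) is a consequence of a theorem of Dlab--Ringel \cite{DR}, and the new statement is (2). The property in (2) belongs to the triangulated category. It therefore restricts every tilting object, whether or not it can be reached by mutations.

\begin{Cor}[Corollary \ref{derived}]
Let $A'$ be a finite dimensional algebra which is derived equivalent to an algebra in Theorem \ref{introA}(2). Then every vertex of the quiver of $A'$ lies on an oriented cycle. Moreover, $A'$ is not quasi-hereditary and has no simple projective or simple injective module. In particular, it admits no $d$-APR tilt.
\end{Cor}

Algebras of finite global dimension without exceptional objects have long been known. They occur among Green's algebras with two simple modules \cite{Gre,Hap}, and Orlov \cite{Orl23} constructed further families. The difficulty is to make such an algebra higher hereditary. This requires control of all powers of the Serre functor, and one may not add a single source or sink along the way. We use the following criterion, which reduces the control of all powers to one Ext-vanishing condition over an infinite dimensional algebra.

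\begin{Thm}[Theorem \ref{criterion}]\label{introB}
Let $B$ be a locally finite non-negatively graded algebra with $B_0/\rad B_0\cong k^n$. Assume that $B$ has a resolution of length $d\geq1$ by finitely generated projective bimodules generated in degrees $0,\ldots,\ell-1$, and that
\[\Ext^i_B(B_0/\rad B_0,B)=0\quad\text{for }i\neq d.\]
Then the $(d+1)$-Calabi--Yau completion of $B$ is concentrated in cohomological degree $0$. Its $\ell$-th Beilinson algebra is $d$-representation infinite and has $\ell$ diagonal blocks equal to $B_0$.
\end{Thm}

To apply this, we start from a Green algebra whose arrows are divided into $d$ colours. For each colour we adjoin $m$ variables, which commute with all generators of the other colours and with no arrow or variable of their own colour. This raises the depth to $d$ while the length of the bimodule resolution remains $d$ (Theorem \ref{green}). Because the variables come in groups of $m$, all new blocks of the Cartan matrix are divisible by $m$. The Euler form is then a sum of copies of that of the Green algebra modulo $m$.

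The proof uses two published results: Keller's theorem on Calabi--Yau completions \cite{Kel} and the theorem of Minamoto--Mori on Beilinson algebras \cite{MM}. The description of Green algebras as iterated twisted tensor products is due to Orlov \cite{Orl23,Orl24}. Two ideas from other areas guided the construction. One is the relation between Cohen--Macaulay flag complexes and duality for right-angled Artin groups \cite{BM}. The other is the use of idealization to produce Koszul Gorenstein rings \cite{MSS}, of which Theorem \ref{introB} is a Koszul dual analogue.

Our examples are $d$-representation infinite of exponential growth. We do not settle Question \ref{mainques} for $d$-representation finite algebras, nor its first part for $d=2$; see Subsection \ref{remaining}.

\subsection*{Conventions}
We work over an arbitrary field $k$ and put $D:=\Hom_k(-,k)$. Modules are right modules unless stated otherwise, and $R^e:=R^{\rm op}\otimes_kR$. The path $\alpha\beta$ is $\beta$ followed by $\alpha$. The degree shift is given by $M(1)_i=M_{i+1}$, and $[1]$ is the cohomological shift. For a finite dimensional algebra $A$ of finite global dimension, $\per A=\mathcal{D}^b(\md A)$ has the Serre functor $\nu=-\otimes^{\mathbb L}_ADA$, and $\nu_d:=\nu[-d]$.

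\section{Preliminaries on higher hereditary algebras}

\subsection{Exceptional objects}

Let $A$ be a nonzero finite dimensional algebra of finite global dimension.

\begin{Def}\cite{IO,HIO}
Let $d\geq1$ and assume $\gl A\leq d$. We call $A$
\begin{enumerate}
\item {\it $d$-representation finite} if $\md A$ has a $d$-cluster tilting object.
\item {\it $d$-representation infinite} if $\nu_d^{-j}A\in\md A$ for every $j\geq0$.
\item {\it $d$-hereditary} if $H^i(\nu_d^jA)=0$ for all $j\in\Z$ and $i\notin d\Z$.
\end{enumerate}
\end{Def}

By \cite[3.4]{HIO}, a ring-indecomposable algebra satisfies (3) if and only if it satisfies (1) or (2).

An object $E\in\per A$ is {\it exceptional} if $\End(E)$ is a division algebra and $\Hom(E,E[i])=0$ for $i\neq0$. In small global dimension there are always enough of them.

\begin{Prop}\label{low}
If $\gl A\leq2$, then $\per A$ has a full exceptional collection.
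\end{Prop}
\begin{proof}
By \cite[Theorem 2]{DR}, $A$ is quasi-hereditary. Its standard modules form a full exceptional collection.
\end{proof}

The {\it Euler form} on $K_0(\per A)$ is $\chi(X,Y):=\sum_i(-1)^i\dim_k\Hom(X,Y[i])$. Assume $A/\rad A\cong k^n$, and let $e_1,\ldots,e_n$ be a complete set of primitive orthogonal idempotents. The {\it Cartan matrix} is $C_A:=(\dim_ke_uAe_v)_{u,v}$. If $[X]=\sum_vx_v[e_vA]$, then
\begin{equation}\label{euler}
\chi(X,X)=x^{\mathsf T}C_Ax.
\end{equation}

\begin{Lem}\label{obstruction}
Assume $A/\rad A\cong k^n$. If an integer $m\geq2$ divides $\chi(X,X)$ for all $X\in\per A$, then $\per A$ has no exceptional object.
\end{Lem}
\begin{proof}
Let $E$ be exceptional and put $\delta:=\dim_k\End(E)=\chi(E,E)$. Each $\Hom(E,Y[i])$ is a vector space over $\End(E)$, so $\delta$ divides $\chi(E,Y)$ for all $Y$. Write $[E]=\sum_vx_v[e_vA]$. Then $x_v=\chi(E,S_v)$, where $S_v$ is the top of $e_vA$, so $\delta$ divides every $x_v$. By \eqref{euler}, $\delta^2$ divides $\delta$. Hence $\chi(E,E)=1$, a contradiction.
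\end{proof}

\subsection{Calabi--Yau algebras}

A dg algebra $R$ is {\it smooth} if $R\in\per R^e$. It is {\it $(d+1)$-Calabi--Yau} if in addition $\RHom_{R^e}(R,R^e)\cong R[-d-1]$ in the derived category of bimodules.

\begin{Thm}\cite[Theorem 4.8]{Kel}\label{keller}
Let $B$ be a smooth algebra and let $\Theta$ be a cofibrant replacement of the complex of bimodules $\RHom_{B^e}(B,B^e)[d]$. Then the tensor dg algebra $T_B(\Theta)$ is $(d+1)$-Calabi--Yau.
\end{Thm}

This dg algebra is the {\it $(d+1)$-Calabi--Yau completion} of $B$.

A graded algebra $\Pi=\bigoplus_{i\geq0}\Pi_i$ is {\it locally finite} if each $\Pi_i$ is finite dimensional. It is {\it $(d+1)$-Calabi--Yau of Gorenstein parameter $\ell$} if it is perfect as a graded bimodule and
\[\RHom_{\Pi^e}(\Pi,\Pi^e)\cong\Pi(\ell)[-d-1]\]
in the derived category of graded bimodules. For $\ell\geq1$, the {\it $\ell$-th Beilinson algebra} of $\Pi$ is
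\[\nabla_\ell\Pi:=\begin{pmatrix}
\Pi_0&0&\cdots&0\\
\Pi_1&\Pi_0&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
\Pi_{\ell-1}&\Pi_{\ell-2}&\cdots&\Pi_0
\end{pmatrix}.\]

\begin{Thm}\cite[Theorem 4.12]{MM}\label{mm}
Let $d,\ell\geq1$. Let $\Pi$ be a locally finite non-negatively graded algebra with $\gl\Pi_0<\infty$ which is $(d+1)$-Calabi--Yau of Gorenstein parameter $\ell$. Then $\nabla_\ell\Pi$ is $d$-representation infinite.
\end{Thm}

See \cite[Sections 1.1 and 4.2]{Han} for this formulation, with the opposite sign convention for gradings.

Finally, for an algebra $R$ and an $R$-bimodule $W$, the tensor algebra $T=T_R(W)$ has the standard exact sequence of $T$-bimodules
\begin{equation}\label{standard}
0\to T\otimes_RW\otimes_RT\to T\otimes_RT\to T\to0.
\end{equation}
The first map sends $1\otimes w\otimes1$ to $w\otimes1-1\otimes w$. The sequence splits as a sequence of left $T$-modules.

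\section{Calabi--Yau completions concentrated in degree zero}

Let $B=\bigoplus_{i\geq0}B_i$ be a locally finite graded algebra with $B_0=K\oplus\rad B_0$, where $K=ke_1\times\cdots\times ke_n$. Put $J:=\rad B_0\oplus B_{>0}$ and $S:=B/J$. The {\it Hilbert matrix} of a graded $K$-bimodule $M$ is
\[h_M(t):=\Big(\sum_i\dim_k(e_uM_ie_v)\,t^i\Big)_{u,v}.\]
It satisfies $h_{M\otimes_KN}=h_Mh_N$.

We fix $d,\ell\geq1$ and consider the following conditions.
\begin{enumerate}
\item[(B1)] There is a resolution $0\to P_d\to\cdots\to P_0\to B\to0$ of graded bimodules with $P_p=B\otimes_KE_p\otimes_KB$. Here each $E_p$ is a finite dimensional graded $K$-bimodule concentrated in degrees $0,\ldots,\ell-1$.
\item[(B2)] $\Ext^i_B(S,B)=0$ for all $i\neq d$.
\end{enumerate}
Under (B1) we put
\[e(t):=\sum_{p=0}^d(-1)^ph_{E_p}(t),\qquad H:=\Ext^d_{B^e}(B,B^e)(-\ell),\qquad\Pi:=T_B(H).\]
We grade $\Pi$ by the internal gradings of $B$ and $H$. The aim of this section is the following theorem.

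\begin{Thm}\label{criterion}
Assume (B1) and (B2).
\begin{enumerate}
\item $\Pi$ is quasi-isomorphic to the $(d+1)$-Calabi--Yau completion of $B$. It is locally finite and non-negatively graded, with $\Pi_0=B_0$.
\item $\Pi$ is $(d+1)$-Calabi--Yau of Gorenstein parameter $\ell$, and $\nabla_\ell\Pi$ is $d$-representation infinite.
\item We have $h_B(t)=e(t)^{-1}$ and
\[h_\Pi(t)=\big(e(t)-(-1)^dt^\ell e(t^{-1})^{\mathsf T}\big)^{-1}.\]
\end{enumerate}
\end{Thm}

Write $P=(P_d\to\cdots\to P_0)$ and $(-)^\vee:=\Hom_{B^e}(-,B^e)$, and put
\[\Theta:=P^\vee(-\ell)[d].\]
This complex lies in cohomological degrees $-d,\ldots,0$, and $H^0(\Theta)=H$. Its term in cohomological degree $p-d$ is $B\otimes_KDE_p(-\ell)\otimes_KB$. By (B1), this term is concentrated in internal degrees at least $1$.

The role of (B2) is to make $H$ projective on one side.

\begin{Lem}\label{flat}
Assume (B1) and (B2). Then $H$ is a projective right $B$-module, and $\Theta\to H$ is a homotopy equivalence of complexes of right $B$-modules.
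\end{Lem}
\begin{proof}
The complex $S\otimes_BP$ is a projective resolution of the right module $S$. The terms of $P$ are finitely generated projective bimodules, so
\[\Hom_B(S\otimes_BP,B)\cong\Hom_{B^e}(P,DS\otimes_kB)\cong P^\vee\otimes_BDS.\]
Moreover $DS\cong B/J$ as left modules. Thus (B2) says that $\Theta\otimes_BB/J$ is exact in negative cohomological degrees.

Let $f\colon F\to F'$ be a morphism of graded projective right modules which are bounded below, and assume that $f\otimes_BB/J$ is injective. We claim that $f$ is a split monomorphism. Lift a retraction of $f\otimes_BB/J$ to a morphism $g\colon F'\to F$. Then $(gf-1)F\subseteq FJ$. For each $i$ we have $(FJ^N)_i=0$ for $N\gg0$, since $\rad B_0$ is nilpotent. Hence $gf$ is unipotent in each degree, and so it is invertible. This proves the claim.

By the claim, the leftmost differential of $\Theta$ is a split monomorphism of right modules. We remove the resulting contractible summand and repeat the argument. After $d$ steps, what remains is a projective module in cohomological degree $0$.
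\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Unadorned tensor products in this proof are taken over $B$.

(1) For $j\geq1$, consider the morphisms
\[\Theta\otimes\Theta^{\otimes(j-1)}\to H\otimes\Theta^{\otimes(j-1)}\to H\otimes H^{\otimes(j-1)}.\]
The first is a quasi-isomorphism by Lemma \ref{flat}. The second is one by induction on $j$, because $H$ is right projective. Hence $T_B(\Theta)\to\Pi$ is a quasi-isomorphism. The bimodule $H$ is locally finite and lives in positive degrees, which gives the remaining assertions.

(2) Since $H$ is right projective over $B$, so is $\Pi$. Therefore
\[F_0:=\Pi\otimes P\otimes\Pi\quad\text{and}\quad F_1:=\Pi\otimes\Theta\otimes\Pi\]
are resolutions of $\Pi\otimes\Pi$ and $\Pi\otimes H\otimes\Pi$ by finitely generated graded projective $\Pi$-bimodules. By \eqref{standard}, $\Pi$ is quasi-isomorphic to the cone of a morphism $F_1\to F_0$. In particular, it is perfect as a graded bimodule.

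By Theorem \ref{keller} and (1), the complex $\RHom_{\Pi^e}(\Pi,\Pi^e)$ has only one nonzero cohomology $\Omega$. It lies in cohomological degree $d+1$, and $\Omega\cong\Pi$ as ungraded bimodules. It remains to determine the grading of $\Omega$.

We have $P^\vee=\Theta(\ell)[-d]$ and $\Theta^\vee\cong P(\ell)[-d]$. So $\Hom_{\Pi^e}(-,\Pi^e)$ sends $F_0$ to $F_1(\ell)[-d]$ and $F_1$ to $F_0(\ell)[-d]$. We obtain an exact sequence of graded bimodules
\[0\to(\Pi\otimes H\otimes\Pi)(\ell)\to(\Pi\otimes\Pi)(\ell)\to\Omega\to0.\]
Comparing it with \eqref{standard}, we get $\dim_k\Omega_i=\dim_k\Pi_{i+\ell}$ for all $i$. We also see that $\Omega$ is generated by $\Omega_{-\ell}$ as a bimodule.

Let $\omega\in\Omega$ correspond to $1$ under an ungraded isomorphism $\Pi\cong\Omega$, and let $\omega'$ be its component of degree $-\ell$. Since $\omega$ commutes with every homogeneous element of $\Pi$, so does $\omega'$. From $\Omega=\Pi\omega$ and $\Omega_{<-\ell}=0$ we get $\Omega_{-\ell}=\Pi_0\omega'$. Hence
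\[\Pi(\ell)\to\Omega,\quad x\mapsto x\omega'\]
is a surjective morphism of graded bimodules. It is bijective by the equality of dimensions. Thus $\Pi$ has Gorenstein parameter $\ell$.

The degree $0$ part of $P$ is a finite projective bimodule resolution of $B_0$, so $\gl\Pi_0\leq d$. Now Theorem \ref{mm} applies.

(3) The resolution $S\otimes P$ of $S$ has terms $E_p\otimes_KB$, so $e(t)h_B(t)=1$. Put $f(t):=(-1)^dt^\ell e(t^{-1})^{\mathsf T}$. The alternating sum of the Hilbert matrices of the terms of $\Theta^{\otimes j}$ is $(h_Bf)^jh_B$. By the proof of (1), this is the Hilbert matrix of $H^{\otimes j}$. Summing over $j\geq0$ gives
\[h_\Pi=(1-h_Bf)^{-1}h_B=(e-f)^{-1}.\qedhere\]
\end{proof}

\section{Green algebras with partially commuting variables}

In this section, we construct algebras satisfying (B1) and (B2) whose degree $0$ parts may have oriented cycles.

\begin{Def}
A {\it $d$-coloured quiver} is a finite quiver $Q$ together with a map $\col\colon Q_1\to\{1,\ldots,d\}$ such that no oriented cycle consists of arrows of a single colour. Some colours may be unused. Its {\it Green algebra} is
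\[G(Q):=kQ/(\alpha\beta\mid\alpha,\beta\in Q_1,\ \col\alpha>\col\beta).\]
\end{Def}

The paths whose colours weakly increase from left to right form a basis of $G(Q)$, so $G(Q)$ is finite dimensional. These algebras are iterated twisted tensor products of path algebras, as in \cite{Orl23,Orl24}. We put $K:=kQ_0$.

\begin{Def}\label{defB}
For $m\geq1$, let $B(Q,m)$ be the algebra obtained from $G(Q)$ by adjoining variables $z_{r,s}$ of colour $r$, for $1\leq r\leq d$ and $1\leq s\leq m$, subject to the relations
\begin{align*}
z_{r,s}e_v&=e_vz_{r,s}&&(v\in Q_0),\\
z_{r,s}\alpha&=\alpha z_{r,s}&&(\alpha\in Q_1,\ \col\alpha\neq r),\\
z_{r,s}z_{r',s'}&=z_{r',s'}z_{r,s}&&(r\neq r').
\end{align*}
We grade it by $\deg G(Q)=0$ and $\deg z_{r,s}=1$.
\end{Def}

The degree $0$ part of $B(Q,m)$ is $G(Q)$. The algebra is generated over $G(Q)$ by finitely many elements of degree $1$, so it is locally finite. Let $V_r$ be the $K$-bimodule spanned by the arrows of colour $r$, and let $N_r$ be its Hilbert matrix, which is constant.

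\begin{Thm}\label{green}
The algebra $B(Q,m)$ satisfies (B1) and (B2) with $\ell=d+1$, and
\[e(t)=\big((1-mt)I-N_d\big)\cdots\big((1-mt)I-N_2\big)\big((1-mt)I-N_1\big).\]
\end{Thm}

We prove this by adding one colour at a time. For $0\leq r\leq d$, let $B^{(r)}$ be the algebra defined as above using only the arrows and variables of colours at most $r$. Thus $B^{(0)}=K$ and $B^{(d)}=B(Q,m)$. Put
\[L_r:=V_r\oplus K(-1)^{\oplus m}.\]

Fix $r\geq1$ and write $B':=B^{(r-1)}$. We define a right $B'$-action on the left $B'$-module $U:=B'\otimes_KV_r$ by
\begin{equation}\label{action}
(b\otimes\alpha)e_v=b\otimes\alpha e_v,\qquad(b\otimes\alpha)\beta=0,\qquad(b\otimes\alpha)z=bz\otimes\alpha.
\end{equation}
Here $\beta$ is an arrow and $z$ is a variable, both of colour less than $r$. The last formula makes sense because $z$ commutes with $K$. The relations of $B'$ are respected: every term containing an arrow acts as zero, and the variables act by right multiplication on the first factor. So $U$ is a graded $B'$-bimodule. Put
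\[W:=U\oplus\bigoplus_{s=1}^mB'z_{r,s},\]
where each $B'z_{r,s}$ is a copy of the bimodule $B'(-1)$.

\begin{Lem}\label{tower}
We have $B^{(r)}\cong T_{B'}(W)$. Moreover $W\cong B'\otimes_KL_r$ as $(B',K)$-bimodules. In particular, $B^{(r)}$ is projective as a left $B'$-module.
\end{Lem}
\begin{proof}
Let $\widetilde U$ be the $B'$-bimodule generated by the $K$-bimodule $V_r$ with the relations $\alpha\beta=0$ and $\alpha z=z\alpha$, where $\beta$ and $z$ are as in \eqref{action}. By these relations, the natural map $B'\otimes_KV_r\to\widetilde U$ is surjective. By \eqref{action}, there is a bimodule morphism $\widetilde U\to U$, and the composition of the two maps is the identity. Hence $\widetilde U\cong U$.

The bimodule $B'z_{r,s}$ is presented by one generator commuting with $B'$. So $T_{B'}(W)$ and $B^{(r)}$ have the same presentation over $B'$. The other assertions follow from the definition of $W$.
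\end{proof}

First, we construct the bimodule resolution.

\begin{Prop}\label{resolution}
The graded bimodule $B^{(r)}$ has a resolution with terms $B^{(r)}\otimes_KE^{(r)}_p\otimes_KB^{(r)}$ for $0\leq p\leq r$, where $E^{(r)}_0=K$ and
\[E^{(r)}_p=\bigoplus_{r\geq r_1>\cdots>r_p\geq1}L_{r_1}\otimes_K\cdots\otimes_KL_{r_p}.\]
\end{Prop}
\begin{proof}
The case $r=0$ is trivial. Let $r\geq1$, write $B:=B^{(r)}$, and let $P'$ be the resolution of $B'$ given by induction.

The augmented complex $P'\to B'$ is contractible as a complex of left $B'$-modules. Therefore $W\otimes_{B'}P'$ is a resolution of $W$. By Lemma \ref{tower}, its terms are
\[B'\otimes_KL_r\otimes_KE^{(r-1)}_p\otimes_KB'.\]
Since $W$ is left projective, the augmented complex $W\otimes_{B'}P'\to W$ is also contractible as a complex of left $B'$-modules.

Hence both augmented complexes stay exact after applying $B\otimes_{B'}-$. They stay exact after further applying $-\otimes_{B'}B$, because $B$ is left projective over $B'$. We obtain projective bimodule resolutions of $B\otimes_{B'}B$ and $B\otimes_{B'}W\otimes_{B'}B$. By \eqref{standard}, a mapping cone gives a resolution of $B$ with
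\[E^{(r)}_p=E^{(r-1)}_p\oplus\big(L_r\otimes_KE^{(r-1)}_{p-1}\big).\qedhere\]
\end{proof}

Next, we find a regular sequence of length $r$. Put $z_r:=z_{r,1}$. The elements $z_1,\ldots,z_r$ commute with each other, so every $B^{(r)}$-module is a module over the polynomial ring
\[Z^{(r)}:=k[z_1,\ldots,z_r].\]
These elements are in general not central in $B^{(r)}$. What we use is that $z_r$ commutes with $B^{(r-1)}$.

\begin{Lem}\label{free}
$B^{(r)}$ is a projective right $Z^{(r)}$-module.
\end{Lem}
\begin{proof}
The case $r=0$ is trivial, so let $r\geq1$. By Lemma \ref{tower}, $B^{(r)}$ is the direct sum of all tensor products over $B'$ of finite sequences of the bimodules
\[U,\ B'z_{r,1},\ \ldots,\ B'z_{r,m}.\]
Let $Y$ be the sum of those products whose last factor is not $B'z_{r,1}$, including the empty product $B'$. Collecting the factors $B'z_{r,1}$ at the right end, we obtain
\[B^{(r)}=\bigoplus_{a\geq0}Yz_r^a\cong Y\otimes_kk[z_r]\]
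as right modules over $Z^{(r)}=Z^{(r-1)}\otimes_kk[z_r]$.

Up to degree shifts, $Y$ is a direct sum of copies of the bimodules
\[U^{\otimes_{B'}j}\cong B'\otimes_KV_r^{\otimes_Kj}\qquad(j\geq0).\]
By \eqref{action}, the right action of $Z^{(r-1)}$ on these is through the factor $B'$. Thus, as a $Z^{(r-1)}$-module, $Y$ is a direct sum of copies of the direct summands $B'e_v$ of $B'$. It is projective by induction, and the assertion follows.
\end{proof}

The following proposition is the key step. It shows that this non-central sequence bounds the depth from below, as a central one would.

\begin{Prop}\label{depth}
Let $X$ and $M$ be $B^{(r)}$-modules. Assume that every variable annihilates $X$ and that $M$ is projective over $Z^{(r)}$. Then
\[\Ext^i_{B^{(r)}}(X,M)=0\quad\text{for all }i<r.\]
\end{Prop}
\begin{proof}
There is nothing to prove for $r=0$. Let $r\geq1$ and write $B:=B^{(r)}$. Applying $X\otimes_B-$ to \eqref{standard} gives an exact sequence
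\begin{equation}\label{onesided}
0\to X\otimes_{B'}W\otimes_{B'}B\to X\otimes_{B'}B\to X\to0.
\end{equation}
Since $B$ is left projective over $B'$, we have $\Ext^i_B(-\otimes_{B'}B,M)\cong\Ext^i_{B'}(-,M)$. So we obtain an exact sequence
\[\Ext^{i-1}_{B'}(X\otimes_{B'}W,M)\to\Ext^i_B(X,M)\to\Ext^i_{B'}(X,M)\xrightarrow{\delta^i}\Ext^i_{B'}(X\otimes_{B'}W,M).\]

By \eqref{action}, the $B'$-module
\[X\otimes_{B'}W\cong(X\otimes_KV_r)\oplus X^{\oplus m}\]
is annihilated by every variable of $B'$. Also $M$ is projective over $Z^{(r-1)}$. By induction, the first term of the exact sequence vanishes for $i<r$, and the third term vanishes for $i<r-1$. It remains to show that $\delta^{r-1}$ is injective.

Consider the component of $\delta^{r-1}$ corresponding to the summand $B'z_r$ of $W$. On this summand, the first map of \eqref{onesided} is the endomorphism of $X\otimes_{B'}B$ given by
\[x\otimes b\mapsto xz_r\otimes b-x\otimes z_rb=-x\otimes z_rb.\]
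Let $F$ be a projective resolution of $X$ over $B'$. Since $z_r$ commutes with $B'$, the formula $y\otimes b\mapsto-y\otimes z_rb$ lifts this endomorphism to $F\otimes_{B'}B$. On $\Hom_B(F\otimes_{B'}B,M)=\Hom_{B'}(F,M)$, the lift acts by composition with the $B'$-linear map $-z_r\colon M\to M$. Hence, up to sign, our component is the endomorphism of $\Ext^{r-1}_{B'}(X,M)$ induced by $z_r\colon M\to M$.

Since $M$ is projective over $Z^{(r)}$, we have an exact sequence of $B'$-modules
\[0\to M\xrightarrow{z_r}M\to M/Mz_r\to0,\]
and $M/Mz_r$ is projective over $Z^{(r-1)}$. By induction, $\Ext^{r-2}_{B'}(X,M/Mz_r)=0$. Therefore $z_r$ acts injectively on $\Ext^{r-1}_{B'}(X,M)$, and so $\delta^{r-1}$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
Put $B:=B(Q,m)$. Each $L_r$ lives in degrees $0$ and $1$, so $E^{(d)}_p$ lives in degrees $0,\ldots,p$. Thus Proposition \ref{resolution} gives (B1) with $\ell=d+1$. It also gives the formula for $e(t)$, since $h_{L_r}=N_r+mtI$.

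By (B1), we have $\Ext^i_B(S,B)=0$ for $i>d$. For $i<d$, apply Proposition \ref{depth} to $X=S$ and $M=B$, which is allowed by Lemma \ref{free}. This proves (B2).
\end{proof}

\section{Higher hereditary algebras without exceptional objects}

\subsection{The construction}

Let $Q$ be a $d$-coloured quiver and let $m\geq1$. Let $\Pi$ be the algebra attached to $B(Q,m)$ in Theorem \ref{criterion}, with $\ell=d+1$. We define
\[A(Q,m):=\nabla_{d+1}\Pi.\]
For example, if $Q$ has one vertex and no arrows, then $B(Q,1)$ and $\Pi$ are polynomial rings in $d$ and $d+1$ variables, and $A(Q,1)$ is the Beilinson algebra of $\mathbb{P}^d$.

\begin{Prop}\label{congruence}
The algebra $A=A(Q,m)$ is $d$-representation infinite, and $A/\rad A\cong k^{(d+1)\#Q_0}$. It is ring-indecomposable if $Q$ is connected. Its Cartan matrix satisfies
\[C_A\equiv\underbrace{C_{G(Q)}\oplus\cdots\oplus C_{G(Q)}}_{d+1}\pmod m.\]
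\end{Prop}
\begin{proof}
By Theorems \ref{criterion} and \ref{green}, $A$ is $d$-representation infinite and is triangular with $d+1$ diagonal blocks $\Pi_0=G(Q)$. This gives the description of $A/\rad A$. If $Q$ is connected, then $G(Q)$ is ring-indecomposable. Adjacent blocks are linked by $\Pi_1\neq0$, so $A$ is ring-indecomposable too.

By Theorem \ref{green}, we have $e(t)\equiv e(0)\pmod m$. Hence the matrix polynomial
\[e(t)-(-1)^dt^{d+1}e(t^{-1})^{\mathsf T}\]
is congruent to $e(0)$ modulo the ideal $(m,t^{d+1})$. By Theorem \ref{criterion}(3), we obtain
\[h_\Pi(t)\equiv e(0)^{-1}=C_{G(Q)}\pmod{(m,t^{d+1})}.\]
Thus $m$ divides $\dim_ke_u\Pi_ie_v$ for $1\leq i\leq d$. These are the nonzero entries of $C_A$ outside the diagonal blocks.
\end{proof}

For $d\geq3$ and $m\geq2$, let $Q^m$ be the $d$-coloured quiver with vertices $1,2$ and arrows
\[\alpha\colon1\to2,\qquad\beta_1,\ldots,\beta_{m-1}\colon2\to1,\qquad\gamma\colon1\to2,\]
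where $\col\alpha=1$, $\col\beta_j=2$ and $\col\gamma=3$. Its Green algebra has the relations $\beta_j\alpha=0=\gamma\beta_j$. We can now prove our main theorem.

\begin{Thm}\label{main}
Let $d\geq3$ and $m\geq2$, and put $A:=A(Q^m,m)$.
\begin{enumerate}
\item $A$ is a ring-indecomposable $d$-representation infinite algebra with $2(d+1)$ simple modules.
\item The integers $\chi(X,X)$ with $X\in\per A$ generate the ideal $m\Z$.
\item $\per A$ has no exceptional object.
\end{enumerate}
In particular, for each $d\geq3$ we obtain infinitely many derived equivalence classes of such algebras.
\end{Thm}
\begin{proof}
(1) This is contained in Proposition \ref{congruence}.

(2) The algebra $G:=G(Q^m)$ has the basis
\[e_1,\ e_2,\ \alpha,\ \gamma,\ \beta_j,\ \alpha\beta_j,\ \beta_j\gamma,\ \alpha\beta_j\gamma\qquad(1\leq j\leq m-1).\]
Therefore
\[C_G=\begin{pmatrix}m&m-1\\m+1&m\end{pmatrix}\quad\text{and}\quad x^{\mathsf T}C_Gx=m(x_1+x_2)^2.\]
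By \eqref{euler} and Proposition \ref{congruence}, $m$ divides $\chi(X,X)$ for every $X\in\per A$. The value $m$ is attained by every indecomposable projective module.

(3) This follows from (2) and Lemma \ref{obstruction}.

The last assertion holds because (2) recovers $m$ from $\per A$.
\end{proof}

\begin{Ex}
Let $d=3$ and $m=2$. Then $G(Q^2)$ is Green's $8$-dimensional algebra of global dimension $3$. With $s:=1-2t$, we have
\[e(t)=\begin{pmatrix}s^3+s&-s^2\\-2s^2-1&s^3+s\end{pmatrix}.\]
Theorem \ref{criterion}(3) gives
\[h_\Pi(t)^{-1}=\begin{pmatrix}2-16t+24t^2-16t^3+2t^4&-1+4t-12t^2+8t^3-3t^4\\-3+8t-12t^2+4t^3-t^4&2-16t+24t^2-16t^3+2t^4\end{pmatrix}.\]
The $3$-representation infinite algebra $A(Q^2,2)$ has eight simple modules. Its Cartan matrix is block lower triangular, and its blocks are the dimension matrices of $\Pi_0,\ldots,\Pi_3$:
\[\begin{pmatrix}2&1\\3&2\end{pmatrix},\quad
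\begin{pmatrix}72&40\\124&72\end{pmatrix},\quad
\begin{pmatrix}2648&1500\\4652&2648\end{pmatrix},\quad
\begin{pmatrix}98232&55772\\172936&98232\end{pmatrix}.\]
Its quadratic form takes only even values.
\end{Ex}

\subsection{Consequences for tilting and silting objects}

\begin{Cor}\label{derived}
Let $A$ be as in Theorem \ref{main}, and let $A'$ be a finite dimensional algebra derived equivalent to $A$.
\begin{enumerate}
\item For every nonzero idempotent $f\in A'$, the dimension of $fA'f$ is a positive multiple of $m$.
\item Every vertex of the quiver of $A'$ lies on an oriented cycle.
\item $A'$ is not quasi-hereditary.
\item $A'$ has no simple projective module and no simple injective module. In particular, it has no $d$-APR tilting module in the sense of \cite{IO}.
\item For any bounded t-structure on $\per A$, every simple object $X$ of the heart satisfies $\Hom(X,X[i])\neq0$ for some $i>0$.
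\end{enumerate}
\end{Cor}
\begin{proof}
(1) We have $\dim_kfA'f=\chi(fA',fA')$.

(2) Let $f$ be a primitive idempotent. Since $fA'$ is not exceptional, the local algebra $fA'f$ is not a division algebra. Hence $f(\rad A')f\neq0$, which gives a cycle through the corresponding vertex.

(3) A quasi-hereditary algebra has a projective standard module, and this module is exceptional.

(4) A simple module which is projective or injective is exceptional. A $d$-APR tilting module is by definition attached to a simple projective module.

(5) The endomorphism algebra of $X$ is a division algebra and $\Hom(X,X[i])=0$ for $i<0$. Since $X$ is not exceptional, the assertion follows.
\end{proof}

Part (5) applies to the heart of every silting object. By \cite[Section 3.2]{Tom}, it says that a minimal dg quiver of the derived endomorphism algebra has a loop at every vertex. So no sequence of silting mutations starting from $A$ removes the cycles at even one vertex.

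\subsection{The remaining cases}\label{remaining}

In the representation finite case, the divisibility in Theorem \ref{main} can occur at most for $m=2$.

\begin{Prop}
Let $A$ be a ring-indecomposable $d$-representation finite algebra with $A/\rad A\cong k^n$. Then no integer $m\geq3$ divides $\chi(X,X)$ for all $X\in\per A$.
\end{Prop}
\begin{proof}
Suppose that $m\geq3$ is such an integer. For $x,y\in K_0(\per A)$, Serre duality gives
\[\chi(x,y+\nu y)=\chi(x,y)+\chi(y,x)\equiv0\pmod m.\]
Since $\chi$ is unimodular, we get $-\nu\equiv1\pmod m$ on $K_0(\per A)$.

By \cite[Theorem 1.1]{HI}, a positive power of $\nu$ is a shift composed with the twist by an automorphism of $A$. The twist permutes the indecomposable projective modules, so $\nu$ has finite order on $K_0(\per A)$. By Minkowski's lemma, an integer matrix of finite order which is congruent to the identity modulo $m\geq3$ is the identity. Hence $\nu=-1$ and $\chi$ is skew-symmetric. This contradicts $\chi(A,A)=\dim_kA>0$.
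\end{proof}

For $m\geq2$, the algebra $B(Q,m)$ contains the free algebra on $z_{1,1}$ and $z_{1,2}$, so our Calabi--Yau algebras have exponential growth. We leave the following questions open.

\begin{Ques}
Assume that $k$ is algebraically closed.
\begin{enumerate}
\item Does the derived category of every $d$-representation finite or $d$-representation tame algebra have a full exceptional collection?
\item Is every $2$-hereditary algebra derived equivalent to an algebra with acyclic quiver?
\item Does every $d$-representation infinite algebra have at least $d+1$ simple modules?
\end{enumerate}
\end{Ques}

\end{document}
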